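\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\allowdisplaybreaks[1]

\title[The integral structure of the $p$-adic Fourier transform]{The integral structure of the $p$-adic Fourier transform of a $p$-divisible group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\LA}{\mathrm{LA}}
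\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\begin{abstract}
We determine all the elementary divisors of the $p$-adic Fourier transform of an arbitrary $p$-divisible group over $\OO_{\C_p}$, at every finite level.
Their valuations are weighted sums of $p$-adic digits, and the weights are computed by the $\Ainf$-period matrix.
For Lubin--Tate groups over unramified extensions of $\Q_p$, this gives a closed formula in terms of weighted Monna maps.
For a general group, the valuations follow a law that depends only on the dimension of the dual group, with an explicit error independent of the level.
The proof interpolates between two Hopf orders, and it applies to every generic isomorphism of commutative finite flat group schemes of $p$-power order.
As an application, we extend Amice's orthonormal basis theorem to all $p$-divisible formal groups.
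\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$.
We write $\OO$ for the ring of integers of $\C_p$ and $v_p$ for the valuation with $v_p(p)=1$.
We also fix a homomorphism $s \mapsto p^s$ from $\Q$ to $\C_p^\times$ which extends the integer powers of $p$.

By a theorem of Amice \cite{Am64}, the functions $\lfloor n/p^N \rfloor ! \binom{x}{n}$ are an orthonormal basis of the functions on $\Z_p$ that are analytic on the cosets of $p^N\Z_p$.
The counterpart of this theorem at finite level is the isomorphism $\OO[\Z/p^N\Z] \cong \OO[[Z]]/((1+Z)^{p^N}-1)$ that sends $[x]$ to $(1+Z)^x$.

There is such a map for every $p$-divisible group $G$ over $\OO$.
Let $h$ be the height of $G$, let $d$ be its dimension, and let $c=h-d$ be the dimension of the dual group $G^\vee$.
The $\Z_p$-module $T \coloneqq \Hom(G, \mu_{p^\infty})$ is free of rank $h$, and each $x \in T$ defines an invertible function $\kappa_x$ on $G$.
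The {\it Fourier transform of level $N$} is
\begin{align*}
\mathcal{F}_N : \OO[T/p^NT] \longrightarrow \OO(G[p^N]), \qquad [x] \longmapsto \kappa_x .
\end{align*}
It becomes bijective after inverting $p$.
The rational theory of locally analytic functions and distributions on $T$ is due to Schneider and Teitelbaum \cite{ST01} for Lubin--Tate groups, and to Kings and Sprang \cite{KS24} and Graham, van Hoften and Howe \cite{GHH25} in general.
Integrally, $\mathcal{F}_N$ is not surjective unless $c=0$, and the problem is to find the position of the lattice of measures inside the lattice of integral functions.
We solve this problem for every $G$ and every $N$.

The case that has been studied most closely is that of a Lubin--Tate group $G$ over the ring of integers of a finite extension $L$ of $\Q_p$.
Here $T \cong \OO_L$ and
\begin{align*}
\kappa_x(Z)=\exp(x\Omega \log_G(Z))=\sum_{n=0}^\infty P_n(x\Omega)Z^n,
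\end{align*}
where $\Omega$ is the Lubin--Tate period and the $P_n$ are the Schneider--Teitelbaum polynomials.
Bannai and Kobayashi \cite{BK16} gave upper and lower bounds for the lattice spanned by suitable multiples of the $P_n(x\Omega)$; see also \cite[Remark 2.5]{Cz16}.
To state the known exact results, we put
\begin{align}\label{monna}
D_f(n) \coloneqq \sum_{i=0}^\infty n_i\, p^{-\lfloor i/(f-1) \rfloor-1}, \qquad
w_f(n) \coloneqq \sum_{j=0}^\infty D_f(p^{fj}n)
\end{align}
for $f \geq 2$, where the $n_i$ are the $p$-adic digits of $n \geq 0$.
By \cite[Proposition 2.3]{Ka26b}, $w_f$ is Katagiri's weighted Monna map.

\begin{thm}[{\cite{AB24} for $f=2$ and a special coordinate, \cite[Theorem 1.2]{Ka26b}}]\label{known}
Let $L$ be unramified of degree $f \geq 2$, and let $G$ be a Lubin--Tate group attached to $p$ with a $p$-typical logarithm.
Then $v_p(P_n(\Omega))=w_f(n)$ for all $n \geq 0$.
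\end{thm}

Katagiri \cite{Ka26a, Ka26b} used this to rescale the Bannai--Kobayashi basis so that its elements have norm one.
These results concern one Fourier coefficient at a time, and the coefficients are far from orthogonal.
Indeed, $w_f$ is bounded, whereas Tate's formula for the discriminant \cite{Ta67} shows that the elementary divisors of $\mathcal{F}_N$ have mean valuation $cN/2$.
The recent theorem that the functions over $L$ bounded by one on the character variety are measures \cite{Co26} (see also \cite{BSS26}) concerns Galois invariants, and it does not describe the two lattices over $\OO$.

Our answer is expressed in terms of periods.
Let $\OO^\flat$ be the tilt of $\OO$ and $\Ainf=W(\OO^\flat)$.
For $s \in \Q_{\geq 0}$, put $\varpi^s=(p^{s/p^n})_{n \geq 0} \in \OO^\flat$ and $z^s=[\varpi^s] \in \Ainf$.
Let $\ell$ be the length function on $p$-power torsion $\Ainf$-modules with $\ell(\OO^\flat/\varpi^s)=s$, and let $M(G)$ be the contravariant Breuil--Kisin--Fargues module of $G$.
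Both are recalled in Section 3.
We define
\begin{align*}
Q_G \coloneqq \coker \bigl( T \otimes_{\Z_p} M(\mu_{p^\infty}) \longrightarrow M(G) \bigr).
\end{align*}
This is the cokernel of a single $h \times h$ matrix over $\Ainf$, the period matrix of $G$.
The main theorem says that it determines the cokernel of $\mathcal{F}_N$ for all $N$.

\begin{thm}\label{main}
Let $G$ be a $p$-divisible group of height $h$ over $\OO$ and let $N \geq 1$.
There are unique rational numbers $\omega_0 \geq \cdots \geq \omega_{hN-1} \geq 0$ such that
\begin{align*}
\ell\bigl( Q_G/(p^N, z^s)Q_G \bigr)=\sum_{i=0}^{hN-1} \min\{ p\omega_i, s \}
\end{align*}
for all $s \in \Q_{>0}$.
If we put $e_N(n) \coloneqq \sum_i n_i\omega_i$ for $0 \leq n<p^{hN}$, then
\begin{align*}
\coker \mathcal{F}_N \cong \bigoplus_{n=0}^{p^{hN}-1} \OO/p^{e_N(n)}\OO.
\end{align*}
\end{thm}

We compute the $\omega_i$ for every $G$ with complex multiplication by the integers of an unramified field (Proposition \ref{CM}).
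For Lubin--Tate groups, both functions in \eqref{monna} appear in the result.

\begin{thm}\label{LT}
Let $L$ be unramified of degree $f \geq 2$, let $q=p^f$, and let $G$ be any Lubin--Tate group over $\OO_L$.
For $0 \leq n<q^N$, we have
\begin{align*}
e_N(n)=w_f(n)+\sum_{j=1}^{N-1} D_f(n \bmod q^j).
\end{align*}
\end{thm}

For other groups, including Lubin--Tate groups over ramified fields, we do not evaluate the formula of Theorem \ref{main} in closed form.
It does, however, give $e_N$ up to a small constant, and the outcome depends on neither the Newton polygon nor the position of the Hodge--Tate filtration.

\begin{thm}\label{law}
Let $G$ be a $p$-divisible group over $\OO$ with $c=\dim G^\vee \geq 1$.
For all $N \geq 1$ and $0 \leq n<p^{hN}$, we have
\begin{align*}
\bigl| e_N(n)-N D_{c+1}(n) \bigr| \leq \frac{c}{p-1},
\end{align*}
and the largest value of $e_N$ is $cN$.
As $N \to \infty$, the distribution of the numbers $e_N(n)/N$ tends to that of a sum of $c$ independent uniform random variables on $[0,1]$.
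\end{thm}

The transpose of $\mathcal{F}_N$ is the inclusion of $\OO(G^\vee[p^N])$ in its normalization.
Thus Theorems \ref{main} and \ref{law} also describe the normalization of the $p^N$-torsion of any abelian scheme over $\OO$.

Some special cases are accessible by classical means.
If $G^\vee$ is a one-dimensional formal group, then $\OO(G^\vee[p^N])$ has one generator and one can use Bhargava's orderings \cite{Bh97}.
The case $N=1$ of Theorem \ref{LT} can be read from Raynaud's equations \cite{Ra74}.
In characteristic $p$, primitively generated Hopf orders are described directly by linear algebra \cite{Ko15}.
All of these rely on explicit equations for the group scheme.
Our argument uses no equations, and it proves a more general statement.
A {\it model map} is a homomorphism $u : H \to H'$ of commutative finite flat group schemes of $p$-power order over $\OO$ that is an isomorphism over $\C_p$.
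Let $Q(u)$ be the cokernel of $M(H') \to M(H)$.

\begin{thm}\label{model}
Let $u : H \to H'$ be a model map of group schemes of order $p^r$.
There are rational numbers $\omega_0 \geq \cdots \geq \omega_{r-1} \geq 0$ and elements $\theta_0, \ldots, \theta_{r-1} \in \OO(H)$ with the following properties, where $\Theta_n=\prod_i \theta_i^{n_i}$ and $e(n)=\sum_i n_i\omega_i$ for $0 \leq n<p^r$.
\begin{enumerate}
\item The $\Theta_n$ are a basis of $\OO(H)$, and the $p^{e(n)}\Theta_n$ are a basis of $\OO(H')$.
\item We have $\ell(Q(u)/z^sQ(u))=\sum_i \min\{p\omega_i, s\}$ for all $s \in \Q_{>0}$.
\end{enumerate}
\end{thm}

The starting point is that the segment joining $\OO(H)$ to $\OO(H')$ in the Goldman--Iwahori space of norms \cite{GI63} consists of Hopf orders.
Modulo a small power of $p$, the interior of the segment is described by one graded Hopf algebra over the residue field.
This gives (1).
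Crystalline Dieudonn\'e theory then gives (2) for short pieces of the segment, and the main step is to put these pieces together.

Finally, we return to Amice's theorem.
Let $G$ be a $p$-divisible formal group over $\OO$ with coordinates $Z=(Z_1, \ldots, Z_d)$.
Then $\kappa_x(Z)=\exp(\HT(x) \cdot \log_G(Z))$, where $\HT : T \to \OO^d$ is the Hodge--Tate map.
Let $\LA_N^G$ be the space of functions $F : T \to \C_p$ such that, for every $a \in T$,
\begin{align*}
F(a+p^Nx)=F_a(\HT(x)) \qquad (x \in T)
\end{align*}
for some $F_a$ in the Tate algebra $\C_p\langle X_1, \ldots, X_d \rangle$.
The norm of $F$ is the largest of the Gauss norms of the $F_a$.
Put $Y=[p^N](Z)$, choose a basis $(g_\nu)_{0 \leq \nu<p^{hN}}$ of $\OO[[Z]]$ over $\OO[[Y]]$, and define functions $P_{\nu, j}$ on $T$ by
\begin{align}\label{defP}
\kappa_x(Z)=\sum_{\nu} \sum_{j \in \Z_{\geq 0}^d} P_{\nu, j}(x)\, g_\nu(Z) \frac{Y^j}{j!}.
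\end{align}
These functions take the place of $\lfloor n/p^N \rfloor ! \binom{x}{n}$.

\begin{thm}\label{amice}
There are functions $\theta_0, \ldots, \theta_{hN-1}$ on $T/p^NT$ and $y_1, \ldots, y_d \in \LA_N^G$ such that the products
\begin{align*}
\Theta_n y^j=\prod_i \theta_i^{n_i} \prod_i y_i^{j_i} \qquad (0 \leq n<p^{hN},\ j \in \Z_{\geq 0}^d)
\end{align*}
are an orthonormal basis of $\LA_N^G$, and such that the $p^{e_N(n)}\Theta_ny^j$ span the same $\OO$-module as the $P_{\nu, j}$.
\end{thm}

For a Lubin--Tate group, $\LA_N^G$ is defined by discs of radius $|p^N/\Omega|$, which differs from the radius in \cite{BK16, Ka26b} by the factor $|\Omega|^{-1}$.

\begin{cor}\label{amiceLT}
In the setting of Theorem \ref{LT}, suppose that $G$ is attached to $p$.
The quotient of the unit ball of $\LA_N^G$ by the closed $\OO$-span of the functions $\lfloor n/q^N \rfloor ! \, P_n(x\Omega)$, $n \geq 0$, is a direct sum of countably many copies of $\bigoplus_{0 \leq n<q^N} \OO/p^{e_N(n)}\OO$.
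\end{cor}

Section 2 constructs the weights $\omega_i$ and proves Theorem \ref{model}(1).
Section 3 collects what we need about $\Ainf$ and Dieudonn\'e theory.
Theorems \ref{model}(2) and \ref{main} are proved in Section 4, and Theorems \ref{LT} and \ref{law} in Section 5.
Section 6 contains the proofs of Theorem \ref{amice} and Corollary \ref{amiceLT}.

\vspace{10pt}
\noindent
\textsc{Notation:}~ The maximal ideal of $\OO$ is $\mathfrak{m}$, and $k=\OO/\mathfrak{m}$.
All exponents of $p$, $\varpi$ and $z$ are rational numbers.
For $0<\varepsilon \leq 1$, the ring $\OO/p^\varepsilon=\OO^\flat/\varpi^\varepsilon$ is a $k$-algebra by means of the Teichm\"uller section.
A finite group scheme is always commutative and finite locally free of $p$-power order.

\section{The weights of a model map}

In this section, $u : H \to H'$ is a model map of group schemes of order $p^r$.
We regard $A' \coloneqq \OO(H')$ as a subring of $A \coloneqq \OO(H)$.

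\subsection{Interpolation of Hopf orders}

Since $\OO$ is a valuation ring, there are a basis $(b_\nu)$ of $A$ and rational numbers $m_\nu \geq 0$ such that $(p^{m_\nu}b_\nu)$ is a basis of $A'$.
For rational $t \in [0,1]$, we put
\begin{align*}
A_t \coloneqq \bigoplus_\nu \OO\, p^{tm_\nu}b_\nu .
\end{align*}
Thus $A_0=A$ and $A_1=A'$.

\begin{lem}\label{interp}
Each $A_t$ is a Hopf order in $A[1/p]$.
There is a $\Q_{\geq 0}$-graded Hopf algebra $B$ over $k$, with a basis of elements $\overline{b}_\nu$ of degree $m_\nu$, which has the following property.
For every closed interval $I \subset (0,1)$, there is $0<\varepsilon \leq 1$ such that, for all rational $t \in I$, the map
\begin{align*}
B \otimes_k \OO/p^\varepsilon \longrightarrow A_t/p^\varepsilon A_t, \qquad \overline{b}_\nu \longmapsto p^{tm_\nu}b_\nu
\end{align*}
is an isomorphism of Hopf algebras.
Under these isomorphisms, the inclusion $A_{t+\delta} \subset A_t$ becomes multiplication by $p^{\delta m}$ in degree $m$.
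\end{lem}

\begin{proof}
Let $\gamma$ be a matrix coefficient, in the basis $(b_\nu)$, of the product, unit, coproduct, counit or antipode of $A$.
Let $\Delta(\gamma)$ be the sum of the $m_\nu$ over the inputs of this coefficient minus the sum over its outputs.
In the basis $(p^{tm_\nu}b_\nu)$, the coefficient becomes $p^{t\Delta(\gamma)}\gamma$.
Its valuation is an affine function of $t$ which is nonnegative at $0$ and $1$.
This proves the first assertion.

If $v_p(\gamma)=\Delta(\gamma)=0$, the coefficient does not depend on $t$, and it is congruent to a Teichm\"uller representative modulo $p^\varepsilon$ for small $\varepsilon$.
Otherwise its valuation has a positive lower bound on $I$.
We therefore let $B$ have the structure constants $\gamma \bmod \mathfrak{m}$ in the first case and $0$ in the second.
Then $B \cong A_{1/2}/\mathfrak{m}A_{1/2}$ is a Hopf algebra, and it is graded because its nonzero structure constants have $\Delta(\gamma)=0$.
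As there are finitely many $\gamma$, one $\varepsilon$ works for all of them.
The last assertion is clear.
\end{proof}

We put $H_t=\Spec A_t$.
For $t \leq t'$, the map $u$ factors into model maps $H \to H_t \to H_{t'} \to H'$.

\subsection{Digit bases}

The next lemma is a form of the classical structure theorem of Hopf and Borel.
We need the filtration that appears in its proof.

\begin{lem}\label{graded}
There are graded Hopf subalgebras $k=B_0 \subset B_1 \subset \cdots \subset B_r=B$ and homogeneous elements $\overline{\theta}_i \in B_{i+1}$, of degree $\omega_i$ say, such that:
\begin{enumerate}
\item $1, \overline{\theta}_i, \ldots, \overline{\theta}_i^{\,p-1}$ is a basis of $B_{i+1}$ over $B_i$;
\item the kernel of $\Spec B_{i+1} \to \Spec B_i$ is either trivially graded, with $\omega_i=0$, or isomorphic to $\alpha_p$ with an additive coordinate of degree $\omega_i$.
\end{enumerate}
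\end{lem}

\begin{proof}
After clearing denominators, the grading is an action of $\mathbb{G}_m$ on $\overline{H}=\Spec B$.
It preserves the decomposition of $\overline{H}$ into its \'etale, multiplicative and local-local factors, so we may treat these separately.
The first two have finite automorphism groups, and hence are trivially graded.
In the \'etale case, take any composition series, and at each step take a function that separates the $p$ points of every fiber.

Now let $\overline{H} \neq 0$ be connected.
If it is multiplicative, let $K$ be a subgroup isomorphic to $\mu_p$.
If it is local-local, the intersection of the kernels of Frobenius and Verschiebung is $\alpha_p^m$ with $m \geq 1$.
The group $\mathbb{G}_m$ acts linearly on it, so it contains a stable subgroup $K \cong \alpha_p$.
In both cases put $B_{r-1}=\OO(\overline{H}/K)$, and let $\overline{\theta}_{r-1}$ be a homogeneous lift of the standard coordinate of $K$.
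The ring $B_{r-1}$ is local and $B$ is free of rank $p$ over it.
Hence (1) holds for $i=r-1$ by Nakayama's lemma, and we conclude by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}(1)]
Renumber the $\overline{\theta}_i$ so that the $\omega_i$ are nonincreasing.
The monomials $\overline{\Theta}_n=\prod_i \overline{\theta}_i^{\,n_i}$ are a homogeneous basis of $B$.
In particular, the multisets $\{e(n)\}$ and $\{m_\nu\}$ are equal.

Write $\overline{\theta}_i$ as a linear combination of the $\overline{b}_\nu$ with $m_\nu=\omega_i$, and lift the coefficients to obtain $\theta_i \in A$.
Then $p^{\omega_i}\theta_i \in A'$.
A structure constant $\gamma$ which is a unit satisfies $\Delta(\gamma) \geq 0$, because $p^{\Delta(\gamma)}\gamma$ is integral.
Therefore, in the coordinates $(b_\nu)$, the reduction of $\Theta_n$ modulo $\mathfrak{m}$ agrees with $\overline{\Theta}_n$ up to terms with $m_\nu<e(n)$.
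It follows that the $\Theta_n$ are a basis of $A$.
The elements $p^{e(n)}\Theta_n$ lie in $A'$ and span a lattice with the same determinant as $A'$.
Hence they are a basis of $A'$.
\end{proof}

We call the $\omega_i$ the {\it weights} of $u$, and we put $\omega(u) \coloneqq \sum_i \omega_i$.
They are determined by the elementary divisors, since the factors of
\begin{align*}
\sum_\nu X^{m_\nu}=\prod_{i=0}^{r-1} \bigl( 1+X^{\omega_i}+\cdots+X^{(p-1)\omega_i} \bigr)
\end{align*}
can be recovered one at a time, starting with the smallest $\omega_i$.
In particular, $u$ and its Cartier dual have the same weights, because their matrices are transposes of each other.

Let $\Gamma=H(\C_p)=H(\OO)$.
Let $\underline{\Gamma}$ be the constant group scheme, and let $\Gamma^{\mathrm{mult}}$ be the diagonalizable group scheme with character group $\Hom(\Gamma, \C_p^\times)$.
The points of $H$ and of the dual of $H'$ give model maps
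\begin{align}\label{sandwich}
\underline{\Gamma} \longrightarrow H \stackrel{u}{\longrightarrow} H' \longrightarrow \Gamma^{\mathrm{mult}}.
\end{align}
We denote the composite by $u_\Gamma$.

\begin{lem}\label{total}
The number $\omega(u)$ is additive under composition of model maps, and $\omega(u_\Gamma)=r/(p-1)$.
\end{lem}

\begin{proof}
The determinant of $A' \subset A$ has valuation $\sum_n e(n)=\frac{1}{2}(p-1)p^r\omega(u)$, which gives additivity.
The matrix of $u_\Gamma$ is the character table of $\Gamma$.
By the orthogonality relations, its determinant has valuation $\frac{1}{2}rp^r$.
\end{proof}

\section{Preliminaries}

\subsection{Lengths and monomial ideals}\label{sec:length}

Let $v$ be the valuation on $\OO^\flat$ with $v(\varpi^s)=s$.
By \cite{NR65}, there is a unique function $\ell$ from $\OO^\flat$-modules to $[0, \infty]$ which is additive in short exact sequences, is the supremum of its values on finitely generated submodules, and satisfies $\ell(\OO^\flat/I)=\inf v(I)$.
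By d\'evissage, it extends to an additive function on the $\Ainf$-modules killed by a power of $p$.
If $\varphi$ is the Frobenius automorphism of $\Ainf$, then $\ell(\varphi^*X)=p\,\ell(X)$.

Every element of the local ring $\Ainf$ is uniquely of the form $\sum_{j \geq 0} [x_j]p^j$, and it is divisible by $z^s$ if and only if $v(x_j) \geq s$ for all $j$.
In particular, $\Ainf/z^s$ has no $p$-torsion and $\Ainf/p^m$ has no $z$-torsion.
Let $s_0 \geq s_1 \geq \cdots$ be a sequence that is eventually zero.
The ideal generated by the monomials $z^{s_j}p^j$ is then
\begin{align*}
\bigcap_{j \geq 0} (p^{j+1}, z^{s_j})=\Bigl\{ \sum_j [x_j]p^j \Bigm| v(x_j) \geq s_j \text{ for all } j \Bigr\},
\end{align*}
and its colength is $\sum_j s_j$.
We call these the {\it monomial ideals}.
Their sums and intersections are again monomial, and correspond to minima and maxima of sequences.

For $\lambda>0$, we put $v_\lambda(\sum_j [x_j]p^j)=\min_j \{ v(x_j)+j\lambda \}$.
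This is a valuation on $\Ainf$ \cite[Section 1.4]{FF18}.

\subsection{Dieudonn\'e theory}

Let $\DD$ be the contravariant Dieudonn\'e functor on finite group schemes and $p$-divisible groups in characteristic $p$.
We use the following facts from \cite[Sections 3.1, 3.3, 4.2 and Proposition 4.3.6]{BBM82}.
\begin{enumerate}
\item[(D1)] $\DD$ takes values in crystals and commutes with base change. If $H$ is the kernel of an isogeny $G \to G'$ of $p$-divisible groups, then $\DD(H)$ is the cokernel of $\DD(G') \to \DD(G)$.
\item[(D2)] On finite group schemes over $k$, the functor $H \mapsto \DD(H)(W(k))$ is exact, and it takes a group of order $p^r$ to a module of length $r$.
\item[(D3)] For an $\F_p$-algebra $R$, the module $\DD(\alpha_{p, R})(R)$ is functorially the Frobenius pullback of $\Hom(\alpha_{p, R}, \mathbb{G}_a)$. Hence multiplication by $\lambda \in R$ on $\alpha_{p, R}$ acts on it as $\lambda^p$.
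\end{enumerate}

Put $\xi=p-z$ and $\txi=\varphi(\xi)=p-z^p$.
The ring $\Ainf/\txi$ is isomorphic to $\OO$.
The next theorem goes back to Fargues; see \cite[Theorems 14.4.1 and 17.5.2]{SW20} and \cite{La18}.
We use the contravariant normalization of \cite[Section 4]{ALB23}.

\begin{thm}\label{BKF}
There is an additive anti-equivalence $G \mapsto M(G)$ from $p$-divisible groups over $\OO$ to finite free $\Ainf$-modules $M$ with a linear map $\varphi_M : \varphi^*M \to M$ whose cokernel is killed by $\txi$.
There is a functorial isomorphism
\begin{align*}
M(G) \otimes_{\Ainf} \Acris \cong \DD(G_{\OO/p})(\Acris)
\end{align*}
compatible with Frobenius.
The groups $\Q_p/\Z_p$ and $\mu_{p^\infty}$ correspond to $\Ainf$ with the semilinear maps $\varphi$ and $\txi\varphi$, respectively.
\end{thm}

Let $M'$ be the image of $\varphi_{M(G)}$.
The module $M(G)/M'$ is finitely generated and is contained in $\txi^{-1}M'/M'$, so it is free over the valuation ring $\Ainf/\txi$.
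Its rank can be computed on the special fiber, and we obtain
\begin{align}\label{cokerphi}
\coker \varphi_{M(G)} \cong (\Ainf/\txi)^{\dim G}.
\end{align}

The extension of $M$ to finite group schemes is standard (cf. \cite[Section 5.1]{ALB23}).
We derive the properties that we need.

\begin{lem}\label{finiteM}
There is an additive contravariant functor $H \mapsto M(H)$ from finite group schemes over $\OO$ to finitely presented $\Ainf$-modules such that $M(G[p^N])=M(G)/p^N$ functorially in $G$.
If $H$ has order $p^r$, the following hold.
\begin{enumerate}
\item $M(H)$ is killed by $p^r$ and has no $z$-torsion.
\item For $0<\varepsilon \leq 1$ and $m \geq r$, there is a functorial isomorphism
\begin{align*}
M(H)/z^\varepsilon \cong \DD(H_{\OO/p^\varepsilon})\bigl( \Ainf/(p^m, z^\varepsilon) \bigr).
\end{align*}
\item We have $\ell(M(H)/z^s)=rs$ for $s>0$, and $M(H)[1/z]$ has length $r$ over $\Ainf[1/z]$.
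\end{enumerate}
\end{lem}

\begin{proof}
By Raynaud's embedding theorem \cite[Th\'eor\`eme 3.1.1]{BBM82}, $H$ is the kernel of an isogeny $G \to G'$ of $p$-divisible groups.
Let $M(H)$ be the cokernel of $M(G') \to M(G)$.
Multiplication by $p^r$ factors through this map on both sides.
Hence $p^r$ kills $M(H)$, and the map is injective modulo $z$, since $\Ainf/z$ has no $p$-torsion.
This gives (1).
The kernel of $\Ainf/(p^m, z^\varepsilon) \to \OO/p^\varepsilon$ is generated by $p$ and has divided powers, so the source receives a divided power morphism from $\Acris$.
Thus (2) follows from Theorem \ref{BKF} and (D1).

A homomorphism $H_1 \to H_2$ extends to the ambient groups $G_1 \to G_2$ once $G_1$ is replaced by $G_1 \times G_2$.
Two extensions differ by a map that factors through $G_1/H_1$, so they induce the same map $M(H_2) \to M(H_1)$.
If we start with an identity map, the induced map is bijective modulo $z$ by (2), and hence bijective by (1) and Nakayama's lemma.
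Therefore $M(H)$ is independent of the isogeny and functorial in $H$.

For small $\varepsilon$, Lemma \ref{interp} applied to the identity of $H$ shows that $H_{\OO/p^\varepsilon}$ is the base change of $H_k$.
By (2) and (D1), we get
\begin{align*}
M(H)/z^\varepsilon \cong \DD(H_k)(W(k)) \otimes_{W(k)} \Ainf/z^\varepsilon .
\end{align*}
Hence $\ell(M(H)/z^s)=rs$ for small $s$, and for all $s$ by (1).
Finally, the determinant of $M(G') \to M(G)$ divides a power of the prime element $p$, so it is $p^\rho$ times a unit.
Base change to $W(k)$ shows that $\rho=r$.
Base change to the discrete valuation ring $W(\OO^\flat[1/\varpi])$ shows that $M(H)[1/z]$ has length $\rho$.
\end{proof}

\begin{lem}\label{totalM}
For a model map $u : H \to H'$, the map $M(H') \to M(H)$ is injective and $Q(u)$ is killed by a power of $z$.
The number $\ell(Q(u))$ is finite and additive under composition.
If $\Gamma$ has order $p^r$, then $\ell(Q(u_\Gamma))=rp/(p-1)$.
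\end{lem}

\begin{proof}
The map $u_\Gamma$ is a product of maps $\Z/p^m\Z \to \mu_{p^m}$, each induced by a generator of $\Hom(\Q_p/\Z_p, \mu_{p^\infty})$.
By Theorem \ref{BKF}, such a generator corresponds to an element $\pi \in \Ainf$ which satisfies $\varphi(\pi)=\txi\pi$ and is not divisible by $p$.
Reducing the equation modulo $p$, we find $v(\pi \bmod p)=p/(p-1)$.
Hence $\pi$ is invertible in $(\Ainf/p^m)[1/z]$, and $\ell(\Ainf/(p^m, \pi))=mp/(p-1)$.
This proves the last assertion and shows that $M(u_\Gamma)[1/z]$ is bijective.

Apply $M(-)[1/z]$ to \eqref{sandwich}.
The four modules have the same finite length and the composite is bijective, so all three maps are bijective.
The other assertions now follow from Lemma \ref{finiteM}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 2 and put $M_t=M(H_t)$.
By Lemma \ref{totalM}, we may regard the $M_t$ as a decreasing family of submodules of $M_0$.

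\subsection{Short segments}

Let $\overline{H}=\Spec B$ and $\mathcal{D}=\DD(\overline{H})(W(k))$.

\begin{lem}\label{local}
There is a decomposition $\mathcal{D}=\bigoplus_{a \geq 0} \mathcal{D}_a$ such that the length of $\mathcal{D}_a$ is the number of $i$ with $p\omega_i=a$, and such that the following holds.
For $I$ and $\varepsilon$ as in Lemma \ref{interp}, there are isomorphisms
\begin{align*}
M_t/z^\varepsilon \cong \mathcal{D} \otimes_{W(k)} \Ainf/z^\varepsilon \qquad (t \in I \cap \Q)
\end{align*}
under which the inclusion $M_{t+\delta} \subset M_t$ becomes multiplication by $z^{\delta a}$ on the summand indexed by $a$.
\end{lem}

\begin{proof}
Let $\widetilde{R}=W_r(k)[\lambda^a \mid a \in \Q_{\geq 0}]$, which is a divided power thickening of $R=\widetilde{R}/p$.
Multiplication by $\lambda^m$ in degree $m$ defines an endomorphism of $\overline{H}_R$.
By (D1), it induces a map
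\begin{align*}
\mathcal{D} \longrightarrow \mathcal{D} \otimes_{W(k)} \widetilde{R}, \qquad x \longmapsto \sum_a \mathrm{pr}_a(x) \otimes \lambda^a .
\end{align*}
Base change along $\lambda^a \mapsto 1$ and along $\lambda^a \mapsto \lambda^a \otimes \lambda^a$ shows that the $\mathrm{pr}_a$ are orthogonal idempotents with sum $1$.
Let $\mathcal{D}_a$ be the image of $\mathrm{pr}_a$.
This decomposition is functorial for graded homomorphisms.
By (D2), the lengths may therefore be computed on the subquotients in Lemma \ref{graded}(2).
A trivially graded subquotient contributes to $a=0$.
By (D3), a subquotient $\alpha_p$ with coordinate of degree $\omega_i$ contributes to $a=p\omega_i$.

The isomorphisms come from Lemmas \ref{interp} and \ref{finiteM}(2).
Modulo $p^\varepsilon$, the map $H_t \to H_{t+\delta}$ is the specialization of the above endomorphism at $\lambda^a=p^{\delta a}$.
Base change along the divided power morphism $\widetilde{R} \to \Ainf/(p^r, z^\varepsilon)$ with $\lambda^a \mapsto z^{\delta a}$ gives the last assertion.
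\end{proof}

\subsection{Long segments}

Lemma \ref{local} gives information only modulo $z^\varepsilon$, while the weights may be arbitrarily large.
The next proposition removes this restriction.

\begin{prop}\label{global}
For rational numbers $0<t<t'<1$ and $s>0$, we have
\begin{align*}
\ell\bigl( M_t/(M_{t'}+z^sM_t) \bigr)=\sum_i \min\{ (t'-t)p\omega_i, s \}.
\end{align*}
\end{prop}

\begin{proof}
Both sides are Lipschitz functions of $s$.
We may thus assume that $\sigma \coloneqq s/(t'-t)$ is different from all the $p\omega_i$.
Take $\varepsilon$ for the interval $[t, t']$.
Choose $n$ so large that $\delta \coloneqq (t'-t)/n$ satisfies $2\delta\sigma \leq \varepsilon$.
Then choose $\eta>0$ with $\eta \leq \delta\sigma$ and $\eta \leq \delta|p\omega_i-\sigma|$ for all $i$.
We put
\begin{align*}
V_j \coloneqq z^{(n-j)\delta\sigma}M_{t+j\delta} \quad (0 \leq j \leq n), \qquad
K_j \coloneqq V_j \cap V_{j+1} \quad (0 \leq j<n),
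\end{align*}
so that $V_0=z^sM_t$ and $V_n=M_{t'}$.
Let $E_a=\mathcal{D}_a \otimes_{W(k)} \Ainf$ and $E=\bigoplus_a E_a$; these modules have no $z$-torsion.
Put $E^+=\bigoplus_{a>\sigma} E_a/z^\eta$ and $E^-=\bigoplus_{a<\sigma} E_a/z^\eta$.
Division by $z^{(n-j)\delta\sigma}$ and Lemma \ref{local} identify $V_j/z^\eta V_j$ with $E^+ \oplus E^-$.

We claim that $K_j/z^\eta K_j$ can be identified with $E^+ \oplus E^-$ in such a way that, modulo $z^\eta$,
\begin{align}\label{projections}
\begin{split}
&K_j \to V_j \text{ is the projection onto } E^-, \\
&K_j \to V_{j+1} \text{ is the projection onto } E^+,
\end{split}
\end{align}
and that
\begin{align}\label{step}
\ell(V_{j+1}/K_j)=\delta \sum_i \max\{ \sigma-p\omega_i, 0 \}.
\end{align}
To see this, write $M=M_{t+j\delta}$ and $M'=M_{t+(j+1)\delta}$.
After division by a power of $z$, the modules $V_j$, $V_{j+1}$ and $K_j$ become $z^{\delta\sigma}M$, $M'$ and $K=M' \cap z^{\delta\sigma}M$.
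Modulo $z^\varepsilon$, the inclusion $M' \subset M$ is the endomorphism $\iota$ of $E$ which is $z^{\delta a}$ on $E_a$.
Since $\delta\sigma \leq \varepsilon$, the submodule $K/z^\varepsilon M'$ of $M'/z^\varepsilon M'$ corresponds to $K'/z^\varepsilon E$, where
\begin{align*}
K' \coloneqq \iota^{-1}(z^{\delta\sigma}E)=\bigoplus_{a>\sigma} E_a \oplus \bigoplus_{a<\sigma} z^{\delta(\sigma-a)}E_a .
\end{align*}
This gives \eqref{step}.
Since $\eta+\delta\sigma \leq \varepsilon$, we have $z^\eta K \supset z^\varepsilon M'$ and $z^\eta K' \supset z^\varepsilon E$.
Hence $K/z^\eta K \cong K'/z^\eta K'$, and the maps from this module to $M'/z^\eta M'$ and to $z^{\delta\sigma}M/z^{\delta\sigma+\eta}M$ can be computed in $E$.
Identify $K'$ with $E$ by dividing the summands with $a<\sigma$ by $z^{\delta(\sigma-a)}$.
The first map is then $1$ for $a>\sigma$ and $z^{\delta(\sigma-a)}$ for $a<\sigma$.
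The second map is $z^{\delta(a-\sigma)}$ for $a>\sigma$ and $1$ for $a<\sigma$.
By the choice of $\eta$, this proves \eqref{projections}.

Now consider the map
\begin{align*}
\Psi : \bigoplus_{j=0}^{n-1} K_j \longrightarrow \bigoplus_{j=0}^{n} V_j, \qquad (x_j)_j \longmapsto (x_j-x_{j-1})_j,
\end{align*}
where $x_{-1}=x_n=0$, and let $S$ be its cokernel.
By \eqref{projections}, the $j$-th component of $\Psi$ modulo $z^\eta$ is $x_j^- - x_{j-1}^+$.
Thus $\Psi$ is injective modulo $z^\eta$, and $S/z^\eta S$ is generated by the images of $V_0$ and $V_n$.

The first fact implies that $S$ has no $z$-torsion.
The summation map $S \to M_t$ becomes bijective after inverting $z$, so it is injective.
The second fact and Nakayama's lemma then identify $S$ with $V_0+V_n=z^sM_t+M_{t'}$.

The module $S/V_0$ is the cokernel of a triangular map $\bigoplus_{j<n} K_j \to \bigoplus_{j<n} V_{j+1}$ whose diagonal entries are, up to sign, the inclusions.
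By \eqref{step}, we obtain
\begin{align*}
\ell(S/V_0)=\sum_{j=0}^{n-1} \ell(V_{j+1}/K_j)=\sum_i \max\{ s-(t'-t)p\omega_i, 0 \}.
\end{align*}
Subtracting this from $\ell(M_t/V_0)=rs$ proves the proposition.
\end{proof}

It remains to pass to the endpoints of the segment.

\begin{proof}[Proof of Theorem \ref{model}(2)]
Taking $s$ large in Proposition \ref{global}, we get $\ell(M_t/M_{t'})=(t'-t)\,p\,\omega(u)$.
Hence $\ell(Q(u)) \geq p\,\omega(u)$ for every model map $u$.
By Lemmas \ref{total} and \ref{totalM}, both sides of this inequality are additive under composition, and they are equal for $u_\Gamma$.
They are therefore equal for each of the three maps in \eqref{sandwich}.
It follows that
\begin{align*}
\ell(M_0/M_t)+\ell(M_{t'}/M_1)=(1-t'+t)\,p\,\omega(u),
\end{align*}
which tends to $0$ as $t \to 0$ and $t' \to 1$.
The lengths of $M_0/(M_1+z^sM_0)$ and $M_t/(M_{t'}+z^sM_t)$ differ by at most $2\ell(M_0/M_t)+\ell(M_{t'}/M_1)$.
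We conclude by taking the limit in Proposition \ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A basis of $T$ defines a homomorphism $G \to \mu_{p^\infty}^h$.
Its restriction $u_N : G[p^N] \to \mu_{p^N}^h$ is Cartier dual to the model map $u_N^\vee : \underline{T/p^NT} \to G^\vee[p^N]$.
Thus $u_N$ is a model map.
It induces $\mathcal{F}_N$ on coordinate rings, and $Q(u_N)=Q_G/p^N$.
The theorem is now Theorem \ref{model} for $u_N$.
Uniqueness holds because the piecewise linear function $\sum_i \min\{p\omega_i, s\}$ determines the nonzero $\omega_i$.
\end{proof}

\section{Computation of the weights}

\subsection{Complex multiplication}

We begin with a period matrix of size one.

\begin{lem}\label{rankone}
Let $\pi \in \Ainf$, and suppose that $v_\lambda(\pi)=\sum_{m \geq 0} \min\{\lambda, \lambda_m\}$ for all $\lambda>0$, where $\lambda_0>\lambda_1>\cdots$ is a summable sequence of positive rational numbers.
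Put $a_m=\sum_{j \geq m} \lambda_j$ and $\beta_m=a_m+(N-1-m)\lambda_m$.
Then, for $s>0$,
\begin{align*}
\ell\bigl( \Ainf/(\pi, p^N, z^s) \bigr)=\sum_{m=0}^{N-1} \min\{ \beta_m, s \}.
\end{align*}
\end{lem}

\begin{proof}
Write $\pi=\sum_j [x_j]p^j$ and put $\lambda_{-1}=\beta_{-1}=\infty$.
For $\lambda_m<\lambda<\lambda_{m-1}$, we have $v_\lambda(\pi)=a_m+m\lambda$.
Hence $v(x_m)=a_m$, and for each such $\lambda$ there is a rational $\eta>0$ with
\begin{align}\label{dominant}
v_\lambda(\pi-[x_m]p^m) \geq a_m+m\lambda+\eta .
\end{align}
If $s \leq \beta_{N-1}=a_{N-1}$, then $\pi \in (p^N, z^s)$ and both sides of the formula are $Ns$.
By continuity, we may therefore assume that $\beta_m<s<\beta_{m-1}$ with $0 \leq m<N$.
Put $\rho=N-m$ and $y=s-a_m$.
Since $\beta_j=(N-j)a_j-(N-j-1)a_{j+1}$, the right-hand side is $ms+\rho a_m$.
The assumption on $s$ says that $(\rho-1)\lambda_m<y<(\rho+1)\lambda_{m-1}$.
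We can thus choose rational numbers $\lambda$ and $b$ with
\begin{align*}
\lambda_m<\lambda<\lambda_{m-1}, \qquad (\rho-1)\lambda \leq b \leq \rho\lambda, \qquad 0 \leq y-b \leq \lambda .
\end{align*}
For rational $e \geq 0$, let $F^e$ be the monomial ideal defined by $v_\lambda \geq e$.
Put $I=(\pi, p^N, z^s)$ and $J=(z^{a_m}p^m, p^N, z^s)$.

For the upper bound, note that $J \cap F^e$ is generated by monomials, each of which lies in $I+F^{e+\eta}$ by \eqref{dominant}.
Hence $(F^e+I)/(F^{e+\eta}+I)$ is a quotient of
\begin{align*}
F^e/(F^{e+\eta}+J \cap F^e) \cong (F^e+J)/(F^{e+\eta}+J).
\end{align*}
Summing over $e=0, \eta, 2\eta, \ldots$, we get $\ell(\Ainf/I) \leq \ell(\Ainf/J)=ms+\rho a_m$.

For the lower bound, put $R=\Ainf/(p^N, z^s)$.
Since $\pi F^b \subset F^{b+a_m+m\lambda}$, we have
\begin{align*}
\ell(\pi R) &\leq \ell(\Ainf/F^b)+\ell(F^{b+a_m+m\lambda}R) \\
&\leq \sum_{j=0}^{\rho-1} (b-j\lambda)+\sum_{j=m}^{N-1} \bigl( y-b+(j-m)\lambda \bigr)=\rho y .
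\end{align*}
Therefore $\ell(\Ainf/I) \geq Ns-\rho y=ms+\rho a_m$.
\end{proof}

Let $L$ be the unramified extension of $\Q_p$ of degree $f \geq 1$.
Let $G$ be a $p$-divisible group of height $f$ over $\OO$ with an action of $\OO_L$, and suppose that $c \geq 1$.
We have $M(G)=\bigoplus_{\tau \in \Z/f\Z} M_\tau$, where $\OO_L \subset W(k)$ acts on $M_\tau$ through $\varphi^\tau$.
Frobenius maps $\varphi^*M_\tau$ injectively to $M_{\tau+1}$, so each $M_\tau$ is free of rank one.
In bases of these modules, the map is a unit times $\txi^{\,1-\chi(\tau)}$ with $\chi(\tau) \in \{0, 1\}$.
The function $\chi$ records the CM type of $G$, and $\sum_\tau \chi(\tau)=c$ by \eqref{cokerphi}.

\begin{prop}\label{CM}
For $\tau \in \Z/f\Z$, let $\lambda_{\tau, 0}>\lambda_{\tau, 1}>\cdots$ be the numbers $p^{-n}$ with $n \geq 0$ and $\chi(\tau+n)=1$.
The weights in Theorem \ref{main} are the $fN$ numbers
\begin{align*}
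\frac{1}{p} \Bigl( \sum_{j \geq m} \lambda_{\tau, j}+(N-1-m)\lambda_{\tau, m} \Bigr) \qquad (\tau \in \Z/f\Z,\ 0 \leq m<N).
\end{align*}
\end{prop}

\begin{proof}
Let $x$ generate the $\OO_L$-module $T$, and let $(\pi_\tau)_\tau$ be the coordinates of the image of $1$ under $M(x) : \Ainf \to M(G)$.
Then $Q_G=\bigoplus_\tau \Ainf/\pi_\tau$.
Compatibility with Frobenius gives
\begin{align*}
\pi_\tau \in \Ainf^\times \cdot \xi^{\chi(\tau)} \varphi^{-1}(\pi_{\tau+1}).
\end{align*}
If one $\pi_\tau$ were divisible by $p$, then all would be, and so would $x$ by Theorem \ref{BKF}.
Hence $v(\pi_\tau \bmod p)$ is finite, and $0 \leq v_\lambda(\varphi^{-n}(\pi_\tau)) \leq p^{-n}v(\pi_\tau \bmod p)$ tends to $0$.
Since $v_\lambda(\varphi^{-n}(\xi))=\min\{\lambda, p^{-n}\}$, iterating the relation yields $v_\lambda(\pi_\tau)=\sum_m \min\{\lambda, \lambda_{\tau, m}\}$.
The claim follows from Lemma \ref{rankone}.
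\end{proof}

\begin{ex}\label{DFT}
For $G=\Q_p/\Z_p$, the matrix of $\mathcal{F}_N$ is the character table of $\Z/p^N\Z$, and we get
\begin{align*}
\omega_m=p^{-m-1}\Bigl( N-m+\frac{1}{p-1} \Bigr).
\end{align*}
If $p=N=2$, the values of $e_N$ are $0, \frac12, \frac32, 2$.
They agree with the elementary divisors $1$, $1-\zeta$, $2(1-\zeta)$, $4$ of the Vandermonde matrix $(\zeta^{ab})_{0 \leq a, b \leq 3}$, where $\zeta^2=-1$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{LT}]
Here $c=f-1$, so $\chi$ vanishes at exactly one point.
For each $\tau$, the exponents $n$ in Proposition \ref{CM} are the nonnegative integers outside one class $f-1-\nu \bmod f$, and $\nu$ runs through $0, \ldots, f-1$ as $\tau$ varies.
Counting from $m=0$, the $m$-th such integer is
\begin{align*}
m+\Bigl\lfloor \frac{m+\nu}{f-1} \Bigr\rfloor=\Bigl\lfloor \frac{i}{f-1} \Bigr\rfloor, \qquad i \coloneqq fm+\nu .
\end{align*}
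By \eqref{monna}, we get $\lambda_{\tau, m}/p=D_f(p^i)$ and $\sum_{j \geq m} \lambda_{\tau, j}/p=w_f(p^i)$.
Thus the weights are
\begin{align*}
\omega_i=w_f(p^i)+\bigl( N-1-\lfloor i/f \rfloor \bigr)D_f(p^i) \qquad (0 \leq i<fN),
\end{align*}
and this sequence is nonincreasing.
The digit $n_i$ occurs in $n \bmod q^j$ for exactly $N-1-\lfloor i/f \rfloor$ of the indices $1 \leq j \leq N-1$.
Summing over the digits gives the theorem.
\end{proof}

\subsection{Arbitrary $p$-divisible groups}

For a general group, we bound each weight from above and compute their sum.
The sum turns out to be so close to the sum of the bounds that every bound is nearly attained.

\begin{prop}\label{three}
If $c \geq 1$, the weights in Theorem \ref{main} satisfy:
\begin{enumerate}
\item $p\omega_0 \leq N+\frac{1}{p-1}$;
\item $\sum_i \omega_i=\frac{cN}{p-1}$;
\item $p\omega_{i+c} \leq \omega_i$ whenever $i+c<hN$.
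\end{enumerate}
\end{prop}

\begin{proof}
The $\omega_i$ are also the weights of $u_N^\vee : \underline{\Gamma} \to G^\vee[p^N]$, where $\Gamma=T/p^NT$.
Put $E=M(\underline{\Gamma})$, $M=M(G^\vee)/p^N$ and $Q=Q(u_N^\vee)=E/M$.
By \eqref{sandwich}, $Q$ is a quotient of $Q(u_\Gamma)$, which is a sum of $h$ copies of $Q_{\Q_p/\Z_p}/p^N$.
For $s=N+\frac{1}{p-1}$, Example \ref{DFT} gives $\ell(z^sQ(u_\Gamma))=0$.
Hence $\ell(z^sQ)=0$, and (1) follows from Theorem \ref{model}(2).

The map $u_N^\vee$ is induced by $T \otimes \Q_p/\Z_p \to G^\vee$, so $M \subset E$ is compatible with Frobenius.
Since $\varphi^*E \to E$ is bijective, we obtain an exact sequence
\begin{align*}
0 \longrightarrow K \longrightarrow \varphi^*Q \longrightarrow Q \longrightarrow 0,
\end{align*}
where $K$ is the cokernel of $\varphi^*M \to M$.
By \eqref{cokerphi}, we have $K \cong (\Ainf/(\txi, z^{pN}))^c$.
For $0<\eta \leq p$, we have $(\txi, z^\eta)=(p, z^\eta)$.
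Therefore $\ell(K)=cpN$, and the kernel $K[z^\eta]$ of $z^\eta$ on $K$ has length $c\eta$.
Comparing lengths in the sequence gives $(p-1)\ell(Q)=cpN$, which is (2).

For $s \geq 0$, let $K' \subset K$ be the kernel of the surjection $z^s\varphi^*Q \to z^sQ$.
As $K'$ has finite length, $\ell(K'/z^\eta K')=\ell(K'[z^\eta]) \leq c\eta$.
Hence
\begin{align*}
\ell(z^s\varphi^*Q/z^{s+\eta}\varphi^*Q) \leq \ell(z^sQ/z^{s+\eta}Q)+c\eta .
\end{align*}
We have $\ell(\varphi^*Q/z^s)=p\,\ell(Q/z^{s/p})=\sum_j \min\{p^2\omega_j, s\}$.
For small $\eta$, the inequality therefore becomes
\begin{align*}
\#\{ j \mid p^2\omega_j>s \} \leq \#\{ j \mid p\omega_j>s \}+c .
\end{align*}
If $s=p\omega_i$, the right-hand side is at most $i+c$.
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Put $N'=N+\frac{1}{p-1}$.
Parts (1) and (3) of Proposition \ref{three} give $\omega_i \leq N'D_{c+1}(p^i)$.
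Since $\sum_{i \geq 0} D_{c+1}(p^i)=\frac{c}{p-1}$, part (2) gives
\begin{align*}
\sum_{i=0}^{hN-1} \bigl( N'D_{c+1}(p^i)-\omega_i \bigr) \leq \frac{c}{(p-1)^2}.
\end{align*}
The digits of $n$ are at most $p-1$, so
\begin{align*}
0 \leq N'D_{c+1}(n)-e_N(n) \leq \frac{c}{p-1}.
\end{align*}
As $0 \leq D_{c+1}(n) \leq c$, this implies the required inequality.
The largest value of $e_N$ is $(p-1)\sum_i \omega_i=cN$.
Finally, we have
\begin{align*}
D_{c+1}(n)=\sum_{\nu=0}^{c-1} \sum_{j \geq 0} n_{cj+\nu}\, p^{-j-1}.
\end{align*}
If $n$ is uniformly distributed in $[0, p^{hN})$, the $c$ inner sums are independent, and each tends in law to the uniform distribution on $[0,1]$.
\end{proof}

\section{Applications to locally analytic functions}

Let $G$ be a $p$-divisible formal group over $\OO$, that is, a commutative formal Lie group on which multiplication by $p$ is finite and free.
The image of $\HT$ spans $\C_p^d$, by the Hodge--Tate sequence \cite[Theorem 12.1.1]{SW20}.
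Hence the series $F_a$ in the definition of $\LA_N^G$ is determined by $F$.
Its Gauss norm depends only on $a \bmod p^NT$, because $\HT(T) \subset \OO^d$.

Let $A$ be the ring of functions $T/p^NT \to \OO$, and let $A'=\OO(G^\vee[p^N]) \subset A$.
Let $\mathcal{B}$ be the $\OO$-span of the functions $P_{\nu, j}$ defined in \eqref{defP}.

\subsection{The lattice of Fourier coefficients}

\begin{lem}\label{lattice}
There are functions $y_1, \ldots, y_d : T \to \OO$ such that
\begin{align*}
y_i(a+p^Nx)=y_i(a)+\HT_i(x)
\end{align*}
for $a, x \in T$, and such that $\mathcal{B}=\bigoplus_j A'y^j$.
\end{lem}

\begin{proof}
Write $\kappa_x=\sum_\nu g_\nu \psi_\nu(x)$ with $\psi_\nu(x) \in \OO[[Y]]$, so that $P_{\nu, j}(x)=\partial_Y^j\psi_\nu(x)|_{Y=0}$.
The $g_\nu$ reduce to a basis of $\OO(G[p^N])=\OO[[Z]]/(Y)$.
By Cartier duality, the $P_{\nu, 0}$ are a basis of $A'$.

Put $U=\log_G(Y)$.
The invariant derivations $\partial/\partial U_i$ and the derivations $\partial/\partial Y_i$ are bases of the same $\OO[[Y]]$-module.
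Hence $\mathcal{B}$ is also spanned by the functions $P'_{\nu, j}(x) \coloneqq \partial_U^j\psi_\nu(x)|_{U=0}$.
We have
\begin{align*}
\kappa_{a+p^Nx}(Z)=\kappa_a(Z)\kappa_x(Y)=\kappa_a(Z)\exp(\HT(x) \cdot U),
\end{align*}
and therefore
\begin{align}\label{binomial}
P'_{\nu, j}(a+p^Nx)=\sum_{i \leq j} \binom{j}{i} P'_{\nu, j-i}(a) \HT(x)^i .
\end{align}
Thus $P'_{\nu, j}$ is given on each coset by a polynomial of degree at most $|j|$, whose part of degree $|j|$ is $P_{\nu, 0}(a)X^j$.
These leading parts are linearly independent.
It follows that an element of $\mathcal{B}$ which has degree at most $m$ on every coset is an $\OO$-linear combination of the $P'_{\nu, j}$ with $|j| \leq m$.

We next show that $\mathcal{B}$ is a ring.
Take a second set of variables $Z'$, $Y'$, $U'$.
The products $g_\nu(Z)g_{\nu'}(Z')$ are a basis of $\OO[[Z, Z']]$ over $\OO[[Y, Y']]$.
Let $\gamma^{\rho}_{\nu\nu'} \in \OO[[Y, Y']]$ be the coordinates of $g_\rho(Z+_GZ')$ in this basis.
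The identity $\kappa_x(Z)\kappa_x(Z')=\kappa_x(Z+_GZ')$ gives
\begin{align*}
\psi_\nu(x)(U)\,\psi_{\nu'}(x)(U')=\sum_\rho \gamma^\rho_{\nu\nu'} \cdot \psi_\rho(x)(U+U').
\end{align*}
Applying $\partial_U^j\partial_{U'}^{j'}$ at the origin, we see that $P'_{\nu, j}P'_{\nu', j'} \in \mathcal{B}$.

Write $1=\sum_\nu \alpha_\nu P_{\nu, 0}$ in $A'$, and put $y_i=\sum_\nu \alpha_\nu P'_{\nu, \mathbf{e}_i}$, where $\mathbf{e}_i$ is the $i$-th unit vector.
By \eqref{binomial}, these functions satisfy the stated identity.
Since $\mathcal{B}$ is a ring, it contains $\bigoplus_j A'y^j$.
The function $P'_{\nu, j}-P_{\nu, 0}y^j \in \mathcal{B}$ has degree less than $|j|$ on every coset.
The reverse inclusion follows by induction on $|j|$.
\end{proof}

\begin{rmk}
The lemma was suggested by the universal vector extension of Mazur and Messing \cite{MM74}.
One may think of $y$ as a trivialization of that extension, viewed as a torsor over the affine scheme $G^\vee[p^N]$.
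\end{rmk}

\subsection{Proofs of Theorem \ref{amice} and Corollary \ref{amiceLT}}

\begin{proof}[Proof of Theorem \ref{amice}]
Take $y$ as in Lemma \ref{lattice}.
On each coset, $y$ is a translate of $X$ by a vector in $\OO^d$.
Hence the unit ball of $\LA_N^G$ is the $p$-adic completion of $\bigoplus_j Ay^j$.
Theorem \ref{model}(1) for $u_N^\vee$ gives functions $\theta_i \in A$ such that the $\Theta_n$ are a basis of $A$ and the $p^{e_N(n)}\Theta_n$ are a basis of $A'$.
Thus the $\Theta_ny^j$ are an orthonormal basis, and the $p^{e_N(n)}\Theta_ny^j$ span $\bigoplus_j A'y^j=\mathcal{B}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{amiceLT}]
We have $Y=Z^{q^N}+pR(Z)$ with $R \in Z\OO_L[[Z]]$, so we can take $g_\nu=Z^\nu$.
Substitute
\begin{align*}
\frac{Y^j}{j!}=\sum_{i=0}^{j} \frac{Z^{q^Ni}}{i!} \cdot \frac{p^{j-i}}{(j-i)!} R(Z)^{j-i}
\end{align*}
into \eqref{defP}.
Only finitely many terms contribute to the coefficient of $Z^n$, and they have $i \leq \lfloor n/q^N \rfloor$.
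Moreover, $p^m/m! \in p\Z_p$ for $m \geq 1$.
If $n=\nu+q^Nj$ with $0 \leq \nu<q^N$, it follows that
\begin{align*}
\lfloor n/q^N \rfloor ! \, P_n(x\Omega) \in P_{\nu, j}(x)+p\mathcal{B}.
\end{align*}
Hence the closed span of these functions is the closure of $\mathcal{B}$.
The corollary now follows from Theorem \ref{amice}.
\end{proof}

The last computation is also valid for $G=\widehat{\mathbb{G}}_m$.
In that case all the weights vanish, and Theorem \ref{amice} reduces to Amice's theorem.

\end{document}
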